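# A short proof of the shape theorem for anisotropic Hastings–Levitov clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson Viklund, Sola and Turner proved that anisotropic Hastings–Levitov clusters converge almost surely, as the particle size tends to zero, to the Loewner hull driven by the law of the attachment point. We give a short, self-contained proof. The minimum principle determines the effect of one small particle. A telescoping sum then bounds the distance to the limit by the power sums of the attachment points. The proof applies to particles of arbitrary shape and gives a rate of convergence.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T$ be the unit circle, $D=\{z\in\mathbb C:|z|>1\}$ and $\hat D=D\cup\{\infty\}$. A *particle* is a set $P\subset D$ of diameter $d\in(0,1]$ such that $1\in\overline P$ and $\hat D\setminus P$ is a simply connected domain. Let $f_P:\hat D\to\hat D\setminus P$ be the conformal map with
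$$f_P(z)=e^cz+O(1)\quad\text{at }\infty,\qquad c\in\mathbb R.$$
We call $c$ the *capacity* of $P$. Attaching particles $P_1,P_2,\dots$ at points $\zeta_1,\zeta_2,\ldots\in\mathbb T$ produces the cluster maps
$$\Phi_n=F_1\circ\dots\circ F_n,\qquad F_k(z)=\zeta_k f_{P_k}(z/\zeta_k).$$
In the anisotropic Hastings–Levitov model $\mathrm{AHL}(\nu)$, all the $P_k$ equal one particle $P$, and the $\zeta_k$ are independent with law $\nu$. As in [JST], the same sequence $(\zeta_k)$ is used for every $P$.

Put
$$K(z,\zeta)=\frac{z+\zeta}{z-\zeta}=1+2\sum_{m\ge1}\zeta^mz^{-m},\qquad H(z)=\int_{\mathbb T}K(z,\zeta)\,\nu(d\zeta).$$
Let $\Psi_t$ solve the Loewner–Kufarev equation driven by $\nu$:
$$\partial_t\Psi_t(z)=zH(z)\,\Psi_t'(z),\qquad \Psi_0(z)=z. \tag{1}$$
Write $\|g\|_r=\max_{|z|=r}|g(z)|$.

**Theorem 1 (shape theorem).** *Let $\nu$ be any probability measure on $\mathbb T$. Almost surely, for all $T>0$ and $r>1$, the $\mathrm{AHL}(\nu)$ maps satisfy*
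$$\sup_{0\le t\le T}\big\|\Phi_{\lfloor t/c\rfloor}-\Psi_t\big\|_r\longrightarrow0\qquad\text{as }d\to0,$$
*uniformly over all particles of diameter $d$. In particular, $\Phi_{\lfloor T/c\rfloor}\to\Psi_T$ uniformly on compact sets.*

The last sentence is the main theorem of Johansson Viklund, Sola and Turner [JST, Theorem 2]. They prove it for particles that are generated by a Loewner driving function and satisfy $c\asymp d^2$. We need neither assumption. Their results on the boundary flow [JST, §4] are independent of the shape theorem and are not treated here.

### 1.2. Previous proofs

The proof in [JST] has three stages.

1. Each particle is represented by a driving function, which is localized using an estimate of Lawler, Schramm and Werner [LSW, Lemma 2.1].
2. The resulting random measures on $\mathbb T\times[0,\infty)$ are shown to converge almost surely, first vaguely and then weakly.
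3. Solutions of the Loewner–Kufarev equation are shown to depend continuously on the driving measure. This uses the backward flow, Grönwall's lemma and Vitali's theorem.

Miller and Sheffield [MS, Theorem 1.1] later proved the continuity in stage 3 together with its converse. To my knowledge, the route through driving measures is still the simplest known for general $\nu$. It is the one recalled in the recent work [BGV], which proves large deviations for slit particles.

For uniform $\nu$ the limit is $e^tz$, a result that [JST] credit to Rohde. In that case Norris and Turner [NT] obtained much finer estimates, and Norris, Silvestri and Turner [NST, §2] gave a short martingale proof. The latter assumes a one-particle estimate, which is verified in an appendix to their paper.

### 1.3. What is new

The proof below dispenses with all three stages.

* Lemma 2 treats an arbitrary particle with one harmonic function. The idea is that a probability measure on $\mathbb T$ is concentrated near $1$ as soon as its *mean* is near $1$. So we never need to locate its support, or to discuss the regularity of $\partial P$.
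* Proposition 3 compares $\Phi_n$ directly with the solution of (1), by Taylor's formula and summation by parts. It is a deterministic inequality.

There are no driving functions, random measures, normal families or Grönwall estimates. Beyond elementary analysis, we use the maximum principle, smoothness of the flow of a holomorphic vector field, the strong law for bounded i.i.d. variables, and Herglotz's theorem [D, Chapter 1]:

> A holomorphic function on $\hat D$ with nonnegative real part and value $1$ at $\infty$ equals $\int K(z,\xi)\,\mu(d\xi)$ for some probability measure $\mu$ on $\mathbb T$.

Some ingredients have precedents. Estimates like Lemma 2 are known from harmonic-measure arguments; see [L, §3.5], [NT, §4] and [NST, Appendix A]. What I believe to be new is its proof. Treating a composition of small conformal maps as a difference scheme goes back to Loewner and is developed in [LV]. Telescoping against the exact flow is classical in numerical analysis, and versions of it appear in [NST, §2] and, for the boundary flow, in [LT, §4].

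Sections 2–4 contain the whole proof. Section 5 records two by-products.

## 2. One particle

Let $f=f_P$. The function $f(z)/z$ is holomorphic and zero-free on the simply connected domain $\hat D$. It therefore has a holomorphic logarithm $L$ with $L(\infty)=c$.

**Lemma 2.** *For every particle we have $0<c\le d$, $\operatorname{Re}L\ge0$, and*
$$|L(z)-cK(z,1)|\le \frac{3|z|}{(|z|-1)^2}\;c\,(d+\sqrt c),\qquad z\in D.$$

*Proof.* As $|z|\downarrow1$, the values $f(z)$ accumulate only on the boundary of $f(\hat D)$. This boundary lies in $\mathbb T\cup P\subset\{1\le|v|\le1+d\}$. The maximum principle gives $0\le\operatorname{Re}L\le d$, so $0\le c\le d$. If $c=0$, it gives $L\equiv0$, which is impossible since $P\neq\emptyset$.

By Herglotz's theorem, $L(z)=c\int K(z,\xi)\,\mu(d\xi)$ for a probability measure $\mu$. Let $a=\int\xi\,\mu(d\xi)$ be its mean. Expanding $f=ze^{L}$ at infinity gives
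$$f(z)=e^cz+2ce^ca+O(1/z). \tag{2}$$

We show that $a$ is close to $1$. Every $v=e^{s+i\theta}\in\mathbb T\cup P$ satisfies
$$\operatorname{Re}(v-1/v)=2\sinh s\,\cos\theta\ \ge\ 2(1-d^2)\log|v|. \tag{3}$$
Indeed, on $\mathbb T$ both sides vanish. On $P$ we have $\sinh s\ge s>0$, and $|v-1|\le d$ gives $\cos\theta\ge\sqrt{1-d^2}\ge1-d^2$.

Now consider
$$U(z)=\operatorname{Re}\Big[f(z)-\frac1{f(z)}-e^c\Big(z-\frac1z\Big)-2(1-d^2)L(z)\Big].$$
By (2), $U$ is harmonic on $\hat D$, including at $\infty$. As $|z|\downarrow1$, both $\operatorname{Re}(z-1/z)$ and $\log|z|$ tend to $0$, so (3) gives $\liminf U\ge0$. By the minimum principle,
$$0\le U(\infty)=2ce^c\operatorname{Re}a-2(1-d^2)c.$$
Thus $\operatorname{Re}a\ge e^{-c}(1-d^2)\ge1-c-d^2$, and
$$\int|\xi-1|^2\,\mu(d\xi)=2-2\operatorname{Re}a\le2(c+d^2).$$
Finally,
$$|K(z,\xi)-K(z,1)|=\frac{2|z|\,|\xi-1|}{|z-\xi|\,|z-1|}\le\frac{2|z|}{(|z|-1)^2}\,|\xi-1|.$$
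Integrate against $\mu$ and apply Cauchy–Schwarz, noting that $2\sqrt{2(c+d^2)}\le3(d+\sqrt c)$. ∎

## 3. Many particles

We first recall why (1) has a unique solution and why it is smooth. We have $\operatorname{Re}H>0$ and $|H(z)|\le(|z|+1)/(|z|-1)$. Hence trajectories of $\dot z=zH(z)$ move outwards, at most exponentially fast. Their flow $\Psi_t:D\to D$ therefore exists for all $t\ge0$. It is smooth in $(t,z)$, holomorphic in $z$, and $O(|z|)$ at infinity. Differentiating $\Psi_{t+s}=\Psi_t\circ\Psi_s$ at $s=0$ gives (1). For any solution $g$ of (1), the quantity $g_{t-s}(\Psi_s(z))$ is constant in $s$, so $g_t=\Psi_t$.

Now take any particles $P_1,\dots,P_n$, with diameters $d_k$ and capacities $c_k$, and any points $\zeta_1,\dots,\zeta_n\in\mathbb T$. Put $\nu_m=\int\zeta^m\,\nu(d\zeta)$ and
$$t_k=\sum_{j\le k}c_j,\qquad \delta=\max_{k\le n}\,(d_k+\sqrt{c_k}),\qquad S_{k,m}=\sum_{j\le k}c_j(\zeta_j^m-\nu_m).$$

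**Proposition 3.** *Let $r>1$ and $T>0$. There is a constant $C=C(r,T,\nu)$ such that, whenever $t_n\le T$,*
$$\|\Phi_n-\Psi_{t_n}\|_r\le C\Big(\delta+\sum_{m\ge1}m\,r^{-m}\max_{k\le n}|S_{k,m}|\Big).$$

*Proof.* All implied constants depend only on $r$, $T$ and $\nu$.

*The orbit.* Fix $z$ with $|z|=r$. We follow it under $F_n,F_{n-1},\dots,F_1$ in logarithmic coordinates. Let $L_k$ be the function $L$ of the particle $P_k$. Let $w_n$ be the principal logarithm of $z$, and define
$$w_{k-1}=w_k+L_k(e^{w_k}/\zeta_k),\qquad k=n,\dots,1.$$
Then $e^{w_{k-1}}=F_k(e^{w_k})$, so $e^{w_0}=\Phi_n(z)$. Since $\operatorname{Re}L_k\ge0$, we have $\operatorname{Re}w_k\ge\log r$ for all $k$. Lemma 2, with $\delta\le2$, gives
$$w_{k-1}-w_k=c_kK(e^{w_k},\zeta_k)+O(c_k\delta)=O(c_k). \tag{4}$$
As $\sum c_k\le T$, there is $R=R(r,T)$ such that all the points $x_k=(t_k,w_k)$ lie in the compact convex set
$$Q=[0,T]\times\{w:\operatorname{Re}w\ge\log r,\ |w|\le R\}.$$
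Moreover, $|x_{k-1}-x_k|=O(c_k)$.

*Telescoping.* Let $u(t,w)=\Psi_t(e^w)$. This function is smooth on $Q$ and holomorphic in $w$, and (1) reads $\partial_tu=H(e^w)\,\partial_wu$. By Taylor's formula, (4), and $c_k\le\delta$,
$$
\begin{aligned}
u(x_{k-1})-u(x_k)&=-c_k\,\partial_tu(x_k)+(w_{k-1}-w_k)\,\partial_wu(x_k)+O(c_k^2)\\
&=c_k\big[K(e^{w_k},\zeta_k)-H(e^{w_k})\big]\,\partial_wu(x_k)+O(c_k\delta).
\end{aligned}
$$
The bracket equals $2\sum_{m\ge1}(\zeta_k^m-\nu_m)e^{-mw_k}$. Also $u(x_0)=\Phi_n(z)$ and $u(x_n)=\Psi_{t_n}(z)$. Summing over $k$, and writing $b_m(t,w)=e^{-mw}\partial_wu(t,w)$, we obtain
$$\Phi_n(z)-\Psi_{t_n}(z)=2\sum_{m\ge1}\ \sum_{k=1}^nc_k(\zeta_k^m-\nu_m)\,b_m(x_k)+O(\delta). \tag{5}$$

*Summation by parts.* The inner sum in (5) equals
$$S_{n,m}\,b_m(x_n)+\sum_{k=1}^{n-1}S_{k,m}\big(b_m(x_k)-b_m(x_{k+1})\big).$$
On $Q$, the function $b_m$ and its first derivatives are $O(mr^{-m})$. Hence $b_m(x_k)-b_m(x_{k+1})=O(c_{k+1}mr^{-m})$. Since $\sum c_k\le T$, the inner sum is $O\big(mr^{-m}\max_k|S_{k,m}|\big)$, as required. ∎

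## 4. Proof of Theorem 1

Let $A_{k,m}=\sum_{j\le k}(\zeta_j^m-\nu_m)$. Apply Proposition 3 with all $P_k=P$ and $n=\lfloor t/c\rfloor$. Since $\|\Psi_{nc}-\Psi_t\|_r=O(c)$ for $t\le T$, we get
$$\Delta:=\sup_{t\le T}\|\Phi_{\lfloor t/c\rfloor}-\Psi_t\|_r\le C\Big(d+\sqrt c+\sum_{m\ge1}m\,r^{-m}\;c\max_{0\le k\le T/c}|A_{k,m}|\Big). \tag{6}$$

By the strong law of large numbers, almost surely
$$A_{k,m}=o(k)\quad\text{as }k\to\infty,\quad\text{for every }m\ge1. \tag{7}$$
This event does not depend on $P$, $T$ or $r$. Assume that it holds.

Given $m$ and $\varepsilon>0$, there is $B<\infty$ with $|A_{k,m}|\le\varepsilon k+B$ for all $k$. Then $c\max_{k\le T/c}|A_{k,m}|\le\varepsilon T+cB$. So this quantity tends to $0$ as $c\to0$. It is also at most $2T$, and $\sum mr^{-m}<\infty$. By dominated convergence, the series in (6) tends to $0$ as $c\to0$.

The right side of (6) depends on $P$ only through $c$ and $d$, and $0<c\le d$. Hence $\Delta\to0$ as $d\to0$, uniformly in $P$.

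Finally, $(\Phi_n(z)-\Psi_t(z))/z$ is bounded at infinity. The maximum principle gives
$$|\Phi_{\lfloor t/c\rfloor}(z)-\Psi_t(z)|\le\Delta\,|z|/r\qquad(|z|\ge r,\ t\le T).$$
Thus the convergence is uniform on compact subsets of $D$. Both maps have modulus at least $|z|$, so it is also uniform near $\infty$ in the spherical metric. ∎

Randomness entered only through (7). The theorem therefore holds for every sequence $(\zeta_k)$ that is equidistributed with respect to $\nu$. This includes almost every realization of a stationary ergodic sequence with marginal $\nu$.

## 5. Two by-products

**Corollary 4 (rate).** *For $\mathrm{AHL}(\nu)$, the error in (6) satisfies $(\mathbb E\Delta^2)^{1/2}\le C(r,T,\nu)\,(d+\sqrt c)$. In the regime $c\asymp d^2$ of [JST], this is $O(d)$.*

*Proof.* For fixed $m$, the increments of $A_{k,m}$ are independent and centred, with variance at most $1$. Doob's inequality gives $\mathbb E\max_{k\le T/c}|A_{k,m}|^2\le4T/c$. Apply Minkowski's inequality to (6). ∎

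The next statement concerns random particle sizes. The first remark after [JST, Theorem 2] indicates almost sure convergence for bounded $\lambda_k$, and convergence in law for square-integrable $\lambda_k$. A first moment is enough for almost sure convergence.

**Corollary 5 (random sizes).** *Let $(\zeta_k)$ be i.i.d. with law $\nu$. Let $(\lambda_k)$ be an independent i.i.d. sequence of positive variables with finite mean $\tau$. For each $n$, build $\Phi_n$ from particles of capacities $\lambda_1/n,\dots,\lambda_n/n$, and suppose that their largest diameter tends to $0$ almost surely. Then almost surely $\|\Phi_n-\Psi_\tau\|_r\to0$ for every $r>1$.*

*Proof.* By the strong law, almost surely $t_n\to\tau$ and $\sum_{j\le k}\lambda_j(\zeta_j^m-\nu_m)=o(k)$ for every $m$. As in Section 4, $\max_{k\le n}|S_{k,m}|\to0$ for every $m$, and this maximum is at most $2t_n$. Also $\delta\to0$. Apply Proposition 3 with $T=\tau+1$, then use dominated convergence and the continuity of $t\mapsto\Psi_t$. ∎

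The diameter condition is automatic if the particles satisfy $c\asymp d^2$, because $\max_{k\le n}\lambda_k=o(n)$ almost surely.
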